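\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\ket#1{| #1 \rangle}
\def\Tr{\mathop{\rm Tr}}
\def\ad{\mathop{\rm ad}}
\def\rmi{{\rm i}}
\def\LL{{\cal L}}
\def\gl{\mathfrak{g}}
\def\tl{\mathfrak{t}}
\def\CC{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{Necessary and sufficient conditions for complete controllability of finite-level quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known explicit criteria for controllability of an $N$-level ladder driven by one field leave many resonant and degenerate systems undecided. We determine the dynamical Lie algebra for all values of the parameters, allowing degenerate levels and permanent dipole moments. Unless all levels coincide, a ladder with $N\ge3$ is controllable exactly when its parameters do not read the same from both ends. The only algebras that occur are $su(N)$, $sp(N/2)$, $so(N)$ for odd $N$, $su(2)$ and, for $N=7$, the exceptional algebra $g_2$. For non-degenerate levels we then allow an arbitrary interaction and list all obstructions to controllability. Mirror symmetry remains the only one if all adjacent levels are coupled or if the transition graph is a tree. Except in five dimensions, the same holds for every connected graph with fewer than $3N/2-2$ edges, and this bound is sharp for even $N\ge6$.
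\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a control field can implement every unitary operation on a quantum system is decided by the Lie algebra that the Hamiltonians generate \cite{JS,RSDRP}. This algebra can be computed for any given system. To understand a family of models, however, one needs conditions on the energies and dipole moments themselves.

For ladders with nearest-neighbour coupling, Fu, Schirmer and Solomon \cite{FSS,SFS} gave sufficient conditions of this kind and treated $N=4$ in detail. Their conditions require a transition that can be singled out, either by its frequency or, for equally spaced levels, by a second difference of the squared dipole moments. Schirmer, Pullen and Solomon \cite{SPS} showed that symmetric ladders generate subalgebras of $so(N)$ or $sp(N/2)$ and gave sufficient conditions for equality. Criteria based on the transition graph \cite{TR,Alt,BCCS} rely on non-resonance assumptions. The symmetry methods of \cite{PST,ZS} apply to general systems but do not give the uncontrollable parameter values of these models in closed form. Recently, Kuznetsov and Pechen \cite{KP} obtained a complete classification for $N=3$.

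Here we solve the problem of \cite{FSS} for every $N$ and extend the solution beyond ladders. The Hamiltonian is
\begin{equation}
 H=H_0+f(t)H_1,\qquad H_0=\sum_{n=1}^N E_ne_{nn},\qquad H_1=\sum_{m,n=1}^N d_{mn}e_{mn},
\end{equation}
where $N\ge2$, the $e_{mn}$ are the matrix units and $H_1$ is Hermitian. Let $H_j'$ be the traceless part of $H_j$. Let $\LL$ be the real Lie algebra generated by $\rmi H_0,\rmi H_1$, and $\LL'$ the one generated by $\rmi H_0',\rmi H_1'$.

Every unitary operator is reachable, i.e., the system is \emph{completely controllable}, if and only if $\LL=u(N)$ \cite{JS,RSDRP}. Since $[\LL,\LL]=[\LL',\LL']$, this holds exactly when $\LL'=su(N)$ and $\Tr H_0$, $\Tr H_1$ are not both zero. The traces only affect the global phase, so we call the system \emph{controllable} if $\LL'=su(N)$.

\begin{definition}
The system is \emph{mirror symmetric} if there is a unitary $U$ with $U\overline{H_j'}U^\dagger=-H_j'$ for $j=0,1$, where the bar denotes complex conjugation.
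\end{definition}
Equivalently, the representation of $\LL'$ on $\CC^N$ is self-dual. Every element of $\LL'$ then has a spectrum symmetric about zero, so a mirror symmetric system with $N\ge3$ is not controllable.

We call the system a \emph{chain} if
\begin{equation}\label{eq:chain}
 H_1=\sum_{n=1}^N a_ne_{nn}+\sum_{n=1}^{N-1}d_n(e_{n,n+1}+e_{n+1,n}),\qquad d_n>0 .
\end{equation}
Arbitrary non-zero complex couplings can be brought to this form by changing the phases of the basis vectors. The energies need not be ordered. We put
\begin{equation}
 \mu_n=E_{n+1}-E_n,\qquad \nu_n=a_{n+1}-a_n .
\end{equation}
The chain is \emph{palindromic} if
\begin{equation}\label{eq:pal}
 \mu_n=\mu_{N-n},\qquad \nu_n=\nu_{N-n},\qquad d_n=d_{N-n},\qquad 1\le n\le N-1 .
\end{equation}
A palindromic chain is mirror symmetric, with $U\ket n=(-1)^n\ket{N+1-n}$.

\begin{definition}
A real sequence is \emph{non-reversing} if it is not identically zero and, after its zeros are deleted, no two consecutive terms add up to zero. A chain is non-reversing if $(\mu_n)$ is.
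\end{definition}
The model of \cite{FSS} has $\mu_n\ge0$ and $a_n=0$. It is non-reversing unless all levels coincide, in which case $\LL$ is abelian. Every chain with distinct energies, in any order, is also non-reversing.

Theorem \ref{thm:chain} gives $\LL'$ for all non-reversing chains, by an elementary argument. The five algebras that appear are familiar in Lie theory: they are the ones whose complexifications contain a nilpotent matrix with a single Jordan block \cite{Dyn,Katz1}. We do not use that classification. Theorems \ref{thm:list} and \ref{thm:mirror}, on arbitrary interactions, do rely on a classification, namely Howe's list of weight multiplicity free representations \cite{Howe}.

\section{Structure of the dynamical Lie algebra of a chain}
\label{sec:lemmas}

Let $\gl=\LL'+\rmi\LL'$. This is the complex Lie algebra generated by $H_0'$ and $H_1'$. It is closed under taking adjoints, and $\LL'=\gl\cap u(N)$. Let $\tl$ be the space of real diagonal matrices in $\gl$. For $h\in\tl$ define the \emph{gaps}
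\[
 \rho_n(h)=h_{nn}-h_{n+1,n+1},\qquad\text{so that}\qquad [h,e_{n,n+1}]=\rho_n(h)\,e_{n,n+1}.
\]
The projections onto the eigenspaces of $\ad h$ are polynomials in $\ad h$. Hence, as in \cite{FSS,Alt}, each frequency component of $H_1'$ lies in $\gl$. For $\omega\ne0$ this component is
\begin{equation}\label{eq:X}
 X_\omega=\sum_{\rho_n(h)=\omega}d_ne_{n,n+1}+\sum_{\rho_n(h)=-\omega}d_ne_{n+1,n}.
\end{equation}
If the gaps of $h$ are non-reversing, no two terms of (\ref{eq:X}) share a row or a column. Therefore
\begin{equation}\label{eq:XX}
 [X_\omega,X_\omega^\dagger]=\sum_{\rho_n(h)=\pm\omega}\pm d_n^2\,(e_{nn}-e_{n+1,n+1})\in\tl .
\end{equation}
We first use these elements to remove the degeneracies between neighbouring levels.

\begin{lemma}\label{lem:lift}
For a non-reversing chain there is an $h\in\tl$ whose gaps are non-reversing and all non-zero.
\end{lemma}

\noindent{\bf Proof:}
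The gaps of $H_0'$ are non-reversing. Among all elements of $\tl$ with this property, choose $h$ with the fewest zero gaps, and suppose it has at least one. Form
\[
 k=\sum_{\omega>0}c_\omega[X_\omega,X_\omega^\dagger]=\sum_{n=1}^{N-1}u_n(e_{nn}-e_{n+1,n+1}),\qquad c_\omega>0,
\]
and put $u_0=u_N=0$. Then $u_n$ has the sign of $\rho_n(h)$ and vanishes with it, and
\[
 \rho_n(k)=2u_n-u_{n-1}-u_{n+1}.
\]
We can choose the $c_\omega$ so that $u_m+u_{m'}\ne0$ whenever $m,m'$ index consecutive non-zero gaps of $h$. Indeed, if these two gaps have the same modulus, they have the same sign and the condition is automatic. Otherwise it excludes only a hyperplane of coefficients.

Let $p,\ldots,q$ be a maximal interval of zero gaps of $h$. At least one of $u_{p-1},u_{q+1}$ is non-zero, and so is their sum. If $p=q$, then $\rho_p(k)=-(u_{p-1}+u_{q+1})\ne0$. If $p<q$, the gaps of $k$ on this interval are $-u_{p-1},0,\ldots,0,-u_{q+1}$. In both cases they form a non-reversing sequence.

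For small $\delta>0$, the non-zero gaps of $h$ change by $O(\delta)$ on passing to $h+\delta k$, and the newly opened gaps are $O(\delta)$. So the gaps of $h+\delta k$ are non-reversing, with fewer zeros than those of $h$. This is a contradiction. QED

\medskip
For the rest of this section the chain is non-reversing. We regard the $\rho_n$ as linear functionals on $\tl$. By lemma \ref{lem:lift}, $\rho_n\ne0$ and $\rho_n\ne-\rho_{n+1}$.

We label the transition between levels $n$ and $n+1$ by $n$, and call transitions $n\pm1$ its \emph{neighbours}. Two transitions $m,n$ belong to the same \emph{class} if $\rho_m=\pm\rho_n$. For each class we choose one of its two functionals, $\alpha$, and use it to name the class. Thus $\rho_n=\epsilon_n\alpha$ with $\epsilon_n=\pm1$ for $n\in\alpha$. Put
\[
 w_n^\alpha=\epsilon_nd_n^2\ \ \text{for } n\in\alpha,\qquad w_n^\alpha=0\ \ \text{otherwise (including } n=0,N).
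\]
Apply (\ref{eq:X}) and (\ref{eq:XX}) to an element of $\tl$ that separates the distinct functionals among $0,\pm\rho_1,\ldots,\pm\rho_{N-1}$. This shows that the diagonal part of $H_1'$ lies in $\tl$, that the component $X_\alpha$ of $H_1'$ of weight $\alpha$ lies in $\gl$, and that
\[
 h_\alpha=[X_\alpha,X_\alpha^\dagger]=\sum_n w_n^\alpha(e_{nn}-e_{n+1,n+1})\in\tl .
\]
Evaluating $\rho_n$ on $h_\beta$ gives the basic relation
\begin{equation}\label{eq:key}
 \epsilon_n\,\alpha(h_\beta)=2w_n^\beta-w_{n-1}^\beta-w_{n+1}^\beta\qquad\text{for every } n\in\alpha .
\end{equation}
For a single class with all $\epsilon_n=1$, the right-hand side is the parameter $v_n$ of \cite{FSS}. The strength of (\ref{eq:key}) is that $\alpha(h_\beta)$ does not depend on $n$.

A \emph{run} is a maximal interval of transitions in one class. The sign $\epsilon_n$ is constant on a run, since $\rho_n\ne-\rho_{n+1}$.

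\begin{lemma}\label{lem:runs}
The numbers $\alpha(h_\beta)$ and $\beta(h_\alpha)$ are both zero or have the same sign, and $\kappa_\alpha\equiv\alpha(h_\alpha)/2$ is positive. The $j$th transition in a run of class $\alpha$ and length $\ell$ has
\begin{equation}\label{eq:run}
 d_n^2=\kappa_\alpha\,j(\ell+1-j).
\end{equation}
For $\alpha\ne\beta$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha(h_\beta)\ne0$;
\item[(b)] every transition in $\alpha$ has a neighbour in $\beta$;
\item[(c)] some transition in $\alpha$ has a neighbour in $\beta$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
For $h\in\tl$ we have $\Tr(hh_\alpha)=\alpha(h)\sum_{n\in\alpha}d_n^2$. Taking $h=h_\beta$ and $h=h_\alpha\ne0$ proves the first sentence.

On a run, (\ref{eq:key}) with $\beta=\alpha$ says that $d_n^2$ has constant second difference $-2\kappa_\alpha$, with zero boundary values. The unique solution is (\ref{eq:run}).

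By (\ref{eq:key}), (a) implies (b), and (b) clearly implies (c). Assume (c), and take the least $n$ such that $n$ and $n+1$ lie in $\alpha$ and $\beta$ in some order. Since (a) is symmetric in $\alpha$ and $\beta$, we may suppose that $n\in\alpha$. Then $n-1\notin\beta$ by minimality, so $\epsilon_n\alpha(h_\beta)=-w_{n+1}^\beta\ne0$. QED

\medskip
In particular, $d_n^2=\kappa_\alpha$ on a run of length one and $d_n^2=2\kappa_\alpha$ on a run of length two.

\begin{lemma}\label{lem:words}
The functionals naming the classes can be chosen so that all $\epsilon_n=1$. The classes of the transitions $1,\ldots,N-1$ then form one of the following words, where $r\ge2$:
\[
\begin{array}{lll}
 {\sf S}: & \alpha_1\alpha_1\cdots\alpha_1, & \\
 {\sf G}: & \alpha_1\alpha_2\alpha_1\alpha_1\alpha_2\alpha_1, & N=7,\\
 {\sf B}: & \alpha_1\cdots\alpha_{r-1}\alpha_r\alpha_r\alpha_{r-1}\cdots\alpha_1, & N=2r+1,\\
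 {\sf C}: & \alpha_1\cdots\alpha_{r-1}\alpha_r\alpha_{r-1}\cdots\alpha_1, & N=2r,\\
 {\sf A}: & \alpha_1\alpha_2\cdots\alpha_r, & N=r+1 .
\end{array}
\]
\end{lemma}

\noindent{\bf Proof:}
Link two distinct classes if they satisfy the conditions of lemma \ref{lem:runs}. By (c) the resulting graph is connected. By (b) each class has at most two links, and the class of transition $1$ has at most one. So the graph is a path $\alpha_1,\ldots,\alpha_r$ with $1\in\alpha_1$. If $r=1$ we obtain {\sf S}.

Let $r\ge2$, and abbreviate $h_{\alpha_i}$, $\kappa_{\alpha_i}$ and $w_n^{\alpha_i}$ to $h_i$, $\kappa_i$ and $w_n^i$. Condition (b) has three consequences:
\begin{itemize}
\item For $1<i<r$, every transition in $\alpha_i$ has one neighbour in $\alpha_{i-1}$ and the other in $\alpha_{i+1}$.
\item The runs of $\alpha_1$ and $\alpha_r$ have length at most two.
\item The first run has length one.
\end{itemize}
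Hence $n\in\alpha_n$ for $n\le r$, and we may choose $\epsilon_1=\cdots=\epsilon_r=1$.

\medskip\noindent{\bf Case 1: $r\ge3$.}
Every transition in $\alpha_2$ has $d_n^2=\kappa_2$, and (\ref{eq:key}) at $n=1$ gives $\alpha_1(h_2)=-\kappa_2$. So, by (\ref{eq:key}) again, every transition in $\alpha_1$ has exactly one neighbour in $\alpha_2$.

At $n=2$ we find $\alpha_2(h_1)=-\kappa_1$. Thus the unique $\alpha_1$-neighbour of any transition in $\alpha_2$ has $d_n^2=\kappa_1$, and forms a run of length one. It follows that a transition in $\alpha_1$ has only one neighbour altogether, so it is transition $1$ or $N-1$.

After the first run of $\alpha_r$, the word therefore either ends, or descends through $\alpha_{r-1},\ldots,\alpha_1$ and then ends. By (b) it must descend if that run has length two. This gives {\sf A}, {\sf C} or {\sf B}.

It remains to check the signs. Any two neighbours in different classes can be written as $n\in\alpha_i$ and $n'\in\alpha_j$ with $1<i<r$ and $j=i\pm1$. Then (\ref{eq:key}) reads $\epsilon_n\alpha_i(h_j)=-\epsilon_{n'}d_{n'}^2$. So $\epsilon_n\epsilon_{n'}$ depends only on $i$ and $j$, and the first $r$ transitions show that it equals $1$. Hence all signs are $1$.

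\medskip\noindent{\bf Case 2: $r=2$ and $3\in\alpha_2$.}
Here $w_2^2=w_3^2=2\kappa_2$. Relation (\ref{eq:key}) at $n=1,2$ gives $\alpha_1(h_2)=-2\kappa_2$ and $\alpha_2(h_1)=-\kappa_1$. At $n=3$ it gives $w_4^1=\kappa_1$, so transition $4$ is a run of $\alpha_1$ of length one with $\epsilon_4=1$. At $n=4$ it gives $w_5^2=0$. There is thus no transition $5$, and the word is {\sf B}.

\medskip\noindent{\bf Case 3: $r=2$ and $3\notin\alpha_2$.}
Here $\alpha_1(h_2)=-\kappa_2$. If $N=3$ the word is {\sf A}. Otherwise $3\in\alpha_1$, and $\alpha_2(h_1)=-\kappa_1-w_3^1$ is negative by lemma \ref{lem:runs}. Since $d_3^2\ge\kappa_1$, this forces $\epsilon_3=1$. Relation (\ref{eq:key}) at $n=3$ now gives $w_4^2=0$. So either $N=4$ and the word is {\sf C}, or $4\in\alpha_1$.

In the latter case $w_3^1=w_4^1=2\kappa_1$ and $\alpha_2(h_1)=-3\kappa_1$. Relation (\ref{eq:key}) at $n=4,5,6$ gives in turn
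\[
 w_5^2=\kappa_2,\qquad w_6^1=\kappa_1,\qquad w_7^2=0 .
\]
So transitions $5$ and $6$ are runs of length one with positive sign, and there is no transition $7$. The word is {\sf G}. QED

\medskip
We say that a chain \emph{fits} one of these words if two conditions hold: $\mu_n$ and $\nu_n$ depend only on the $n$th letter, and (\ref{eq:run}) holds on the runs of the word for some positive constants $\kappa_i$. A chain may fit several words.

\begin{lemma}\label{lem:algebra}
Suppose the chain fits a word $P$, and let $X_i=\sum d_ne_{n,n+1}$, summed over the positions of the letter $\alpha_i$. The $X_i$ and $X_i^\dagger$ generate a simple Lie algebra $\gl_P$ containing $H_0'$ and $H_1'$. Its type is $A_1$, $G_2$, $B_r$, $C_r$ or $A_r$ for $P={\sf S},{\sf G},{\sf B},{\sf C}$ or ${\sf A}$, respectively.
\end{lemma}

\noindent{\bf Proof:}
Put $Z_i=\kappa_i^{-1}[X_i,X_i^\dagger]$. These matrices are diagonal, and $[X_i,X_j^\dagger]=0$ for $i\ne j$. The gaps of $Z_i$ are given by the right-hand side of (\ref{eq:key}), formed from the word $P$ with all signs positive and divided by $\kappa_i$. Using (\ref{eq:run}) we obtain
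\[
 [Z_i,X_j]=K_{ij}X_j,\qquad [Z_i,X_j^\dagger]=-K_{ij}X_j^\dagger .
\]
Here $K_{ii}=2$, $K_{i,i\pm1}=-1$ and the other entries vanish, except that $K_{12}=-3$ for {\sf G}, $K_{r,r-1}=-2$ for {\sf B}, and $K_{r-1,r}=-2$ for {\sf C}. These are the Cartan matrices of the stated types.

For $i\ne j$, $X_j$ is a lowest weight vector of weight $K_{ij}$ for the $i$th copy of $sl(2)$. As the dimension is finite, $(\ad X_i)^{1-K_{ij}}X_j=0$, and likewise for the adjoints. By Serre's theorem \cite[\S18]{Hum}, $\gl_P$ is a non-zero quotient of the simple algebra with Cartan matrix $K$, and hence is isomorphic to it.

Since $K$ is invertible, the $Z_i$ are linearly independent. By counting dimensions, they span the traceless diagonal matrices whose $n$th gap depends only on the $n$th letter. This space contains $H_0'$ and the diagonal part of $H_1'$. The remaining part of $H_1'$ is $\sum_i(X_i+X_i^\dagger)$. QED

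\section{Necessary and sufficient conditions for controllability}
\label{sec:main}

\subsection{Chains}

\begin{theorem}\label{thm:chain}
The Lie algebra $\LL'$ of a non-reversing chain is given by the first of the following cases that applies.
\begin{enumerate}
\item[(i)] If $\mu_n$, $\nu_n$ and $d_n^2/[n(N-n)]$ are independent of $n$, then $\LL'\simeq su(2)$.
\item[(ii)] If $N=7$, the chain is palindromic, $\mu_3=\mu_1$, $\nu_3=\nu_1$ and $d_3^2=2d_1^2$, then $\LL'\simeq g_2$.
\item[(iii)] If the chain is palindromic, then $\LL'\simeq so(N)$ for odd $N$ and $\LL'\simeq sp(N/2)$ for even $N$.
\item[(iv)] In all other cases $\LL'=su(N)$.
\end{enumerate}
In particular, for $N\ge3$ the chain is controllable if and only if it is not palindromic. It is completely controllable if and only if, in addition, $\Tr H_0\ne0$ or $\Tr H_1\ne0$.
\end{theorem}

\noindent{\bf Proof:}
Let $P_0$ be the word given by lemma \ref{lem:words}. Since $H_0'$ and the diagonal part of $H_1'$ lie in $\tl$, the numbers $\mu_n$ and $\nu_n$ are constant on classes. Together with (\ref{eq:run}), this shows that the chain fits $P_0$. Lemma \ref{lem:algebra} gives $\gl\subseteq\gl_{P_0}$. The generators $X_\alpha,X_\alpha^\dagger$ of $\gl_{P_0}$ lie in $\gl$, so $\gl=\gl_{P_0}$.

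If the chain also fits a word $P$, then $\gl\subseteq\gl_P$. Hence $P_0$ has the smallest algebra among all the words that the chain fits. For a given $N$, the dimensions increase strictly along the available words in the order {\sf S}, {\sf G}, {\sf B} or {\sf C}, {\sf A}.

Fitting {\sf S} is condition (i), and fitting {\sf G} is condition (ii). For $N\ge4$, fitting {\sf B} or {\sf C} is condition (\ref{eq:pal}). For $N\le3$, condition (\ref{eq:pal}) coincides with (i). Every chain with $N\ge3$ fits {\sf A}. Finally, $\LL'$ is the compact real form of $\gl$. QED

\medskip
The test takes $O(N)$ comparisons and no commutators. It also settles the weaker question of steering between pure states, which is possible exactly when $\LL'$ is $su(N)$ or $sp(N/2)$ \cite{AD,SLS}.

\begin{corollary}
A non-reversing chain with $N\ge3$ fails to be pure-state controllable exactly when $N$ is odd and the chain is palindromic, or $N$ is even and case (i) applies.
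\end{corollary}

\begin{example}
Take the spacings $(\mu_n)=(1,0,2,0,1,2)$. The system is degenerate, each spacing is repeated, and the spacings are not all equal, so no criterion of \cite{FSS} applies. The sequence is not a palindrome. Hence $\LL'=su(7)$ for all $a_n$ and all non-zero $d_n$.
\end{example}

\begin{example}
An equally spaced ladder with $\mu_n\ne0$, $a_n=0$ and $N\ge3$ is controllable if and only if $d_n\ne d_{N-n}$ for some $n$. The requirement in \cite{FSS} that some $v_p$ differ from all the other $v_n$ can be dropped.
\end{example}

\subsection{Arbitrary interactions}

We now let $H_1$ be any Hermitian matrix and assume that $E_1<\cdots<E_N$. The \emph{transition graph} $\Gamma$ joins $m\ne n$ when $d_{mn}\ne0$. Let $M$ be its number of edges. If $\Gamma$ is disconnected, the system decomposes and is not controllable.

Mirror symmetry is easy to test in this setting. Write $\bar n=N+1-n$, and let $d'_{mn}$ be the entries of $H_1'$. The operator $U$ must reverse the order of the levels, so $U\ket n=\theta_n\ket{\bar n}$ with $|\theta_n|=1$. The condition becomes
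\begin{equation}\label{eq:mirror}
 E_n+E_{\bar n}\ \text{is constant},\qquad d'_{\bar m\bar n}=-\theta_m\theta_n^*\,(d'_{mn})^*\quad\text{for all } m,n .
\end{equation}
For connected $\Gamma$ one sets $\theta_1=1$, finds the other phases along a spanning tree, and checks the remaining entries. This takes $O(N^2)$ operations. If $\Gamma$ is a tree, the phases impose no constraint. Then (\ref{eq:mirror}) says that $E_n+E_{\bar n}$ and $d_{nn}+d_{\bar n\bar n}$ are constant, and that $|d_{\bar m\bar n}|=|d_{mn}|$ for $m\ne n$.

Given a representation with one-dimensional weight spaces and a set $R$ of positive roots, let $\Gamma_R$ be the graph that joins two weights when their difference lies in $\pm R$.

\begin{lemma}\label{lem:wmf}
Suppose $H_0$ is non-degenerate and $\Gamma$ is connected. Then $\gl$ is semisimple and irreducible, and its diagonal matrices form a Cartan subalgebra. The vectors $\ket n$ have distinct weights $\lambda_n$, and $\Gamma=\Gamma_R$ for some set $R$ of positive roots.
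\end{lemma}

\noindent{\bf Proof:}
A subspace invariant under $H_0$ is spanned by basis vectors, so connectedness implies irreducibility. An irreducible algebra of traceless matrices is semisimple. The centralizer in $\gl$ of the semisimple element $H_0'$ contains a Cartan subalgebra. It consists of diagonal matrices and is therefore abelian, so it equals that Cartan subalgebra. The weights are distinct because they differ on $H_0'$.

Expand $H_1'$ as a diagonal element plus a combination of root vectors, and let $R$ be the set of positive roots that occur. Since $H_1'$ is Hermitian, $-\alpha$ occurs exactly when $\alpha$ does. Only the root $\lambda_m-\lambda_n$ can contribute to the entry $(m,n)$. Each $\alpha$-string of weights has multiplicity one and so carries an irreducible representation of $sl(2)$. Hence the root vector of $\alpha$ has a non-zero entry $(m,n)$ whenever $\lambda_m-\lambda_n=\alpha$. QED

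\medskip
We use the following theorem of Howe \cite[Theorem 4.6.3]{Howe}. Up to automorphisms of the algebra, the non-trivial irreducible representations of complex simple Lie algebras with one-dimensional weight spaces are:
\begin{itemize}
\item the exterior and symmetric powers of $\CC^n$ for $sl(n)$;
\item the defining representations of the orthogonal and symplectic algebras;
\item the spin and half-spin representations;
\item the representation of $sp(3)$ with the third fundamental weight as highest weight, of dimension $14$;
\item the representations of $g_2$, $e_6$ and $e_7$ of dimensions $7$, $27$ and $56$.
\end{itemize}
For semisimple algebras one takes tensor products of these.

Remove from this list the five types of theorem \ref{thm:chain}: the representations of $sl(2)$, the defining representations of $sl(N)$, $sp(N/2)$ and $so(N)$ with $N$ odd, and that of $g_2$. After the usual low-rank identifications, what remains is shown in table \ref{tab:howe}.

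\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Algebra and representation & $N$ & Edges per root & $M_0$ & Self-dual\\ \hline\hline
$so(2r)$, defining, $r\ge3$ & $2r$ & $2$ & $N$ & yes\\
$sl(n)$, $\Lambda^k$, $2\le k\le \frac n2$, $n\ge5$ & $\binom nk$ & $\binom{n-2}{k-1}$ & $\frac{k(n-k)}{n}N$ & iff $n=2k$\\[3pt]
$sl(p+1)$, $S^k$, $p,k\ge2$ & $\binom{p+k}{k}$ & $\binom{p+k-1}{k-1}$ & $\frac{kp}{k+p}N$ & no\\[3pt]
$so(2r+1)$, spin, $r\ge3$ & $2^r$ & $2^{r-2}$; $2^{r-1}$ & $\frac{r+1}{4}N$ & yes\\[3pt]
$so(2r)$, half-spin, $r\ge5$ & $2^{r-1}$ & $2^{r-3}$ & $\frac r4N$ & iff $r$ even\\[3pt]
$sp(3)$ & $14$ & $5$; $6$ & $15$ & yes\\
$e_6$ & $27$ & $6$ & $36$ & no\\
$e_7$ & $56$ & $12$ & $84$ & yes\\
not simple, $N_1,N_2\ge2$ & $N_1N_2$ & & $\frac32N-2$ & iff factors are\\[3pt] \hline
\end{tabular}
\caption{The remaining weight multiplicity free representations. Where two edge counts are given, the first is for long roots and the second for short roots.}
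\label{tab:howe}
\end{table}

\begin{lemma}\label{lem:count}
For a representation in table \ref{tab:howe}, every connected graph $\Gamma_R$ has at least $M_0$ edges, and $M_0\ge N$.
\end{lemma}

\noindent{\bf Proof:}
Each root is a difference of two weights. So if $\Gamma_R$ is connected, $R$ generates the root lattice, and $|R|$ is at least the rank. Different roots contribute disjoint sets of edges.

For simple $\gl$, the number of edges contributed by a root is invariant under the Weyl group, so it depends only on the length of the root. The values in the table follow from the standard lists of weights. They agree with Panyushev's edge counts for the case where $R$ is the set of simple roots \cite{Pan}. Multiplying the smaller value by the rank gives $M_0$ in every row except the spin representation. There $R$ must contain a short root, since the long roots generate a proper sublattice. This gives $(r-1)2^{r-2}+2^{r-1}=M_0$.

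If $\gl$ is not simple, $\Gamma_R$ is the Cartesian product of two connected graphs, with $N_1$ and $N_2$ vertices. It therefore has at least
\[
 N_1(N_2-1)+N_2(N_1-1)=2N-N_1-N_2\ge\tfrac32N-2
\]
edges. The inequality $M_0\ge N$ is immediate in each row. QED

\begin{theorem}\label{thm:list}
A non-degenerate system with $N\ge3$ fails to be controllable if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma$ is disconnected.
\item[(b)] The system is mirror symmetric.
\item[(c)] In some orthonormal basis $H_j'=A_j\otimes I+I\otimes B_j$ for $j=0,1$, with both factors of dimension at least two.
\item[(d)] In some orthonormal basis $\rmi H_0'$ and $\rmi H_1'$ both lie in the image of one of these representations: $su(n)$ on $\Lambda^k\CC^n$ with $2\le k<n/2$; $su(n)$ on $S^k\CC^n$ with $n\ge3$, $k\ge2$; a half-spin representation of $so(2r)$ with $r\ge5$ odd; $e_6$ on $\CC^{27}$.
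\end{enumerate}
\end{theorem}

\noindent{\bf Proof:}
Each condition confines $\LL'$ to a proper subalgebra of $su(N)$. Conversely, suppose that the system is not controllable and that (a) and (b) fail. Then lemma \ref{lem:wmf} applies and the representation is not self-dual. Of the five types in theorem \ref{thm:chain}, all but $sl(N)$ are self-dual. So the representation is one of the non-self-dual entries of table \ref{tab:howe}, and these give (c) or (d). The change of basis can be taken unitary, because equivalent unitary representations of $\LL'$ are unitarily equivalent. QED

\medskip
Cases (c) and (d) include systems made of non-interacting parts or non-interacting identical particles. The next theorem shows that they can often be excluded by looking at $\Gamma$ alone.

\begin{theorem}\label{thm:mirror}
Let $E_1<\cdots<E_N$ with $N\ge3$, and let $\Gamma$ be connected. Suppose that one of the following holds.
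\begin{enumerate}
\item[(i)] $d_{n,n+1}\ne0$ for all $n$, the other entries of $H_1$ being arbitrary.
\item[(ii)] $\Gamma$ is a tree.
\item[(iii)] $M<\frac32N-2$ and $N\notin\{6,10,15,16,27\}$.
\item[(iv)] $N=4$ or $N$ is prime.
\end{enumerate}
Then the system is controllable if and only if it is not mirror symmetric. In cases (i) and (ii), moreover, $\LL'$ is one of the five algebras of theorem \ref{thm:chain}.
\end{theorem}

\noindent{\bf Proof:}
As in the previous proof, it suffices to exclude the non-self-dual entries of table \ref{tab:howe}. In cases (i) and (ii) we exclude the whole table, which also proves the last statement.

(i) Call a root positive if it is positive on $H_0'$. Each $\lambda_{n+1}-\lambda_n$ is then a positive root, so the height of $\lambda_n-\lambda_1$ increases strictly with $n$. Let $\Pi$ be the set of simple roots. The graph $\Gamma_\Pi$ is connected by irreducibility. Its edges change the height by one, so they can only join consecutive levels. It thus has fewer than $N$ edges, and lemma \ref{lem:count} excludes the table.

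(ii) Here $\Gamma=\Gamma_R$ has $N-1$ edges, and lemma \ref{lem:count} applies again.

(iii) For tensor products, $M\ge\frac32N-2$. For the other non-self-dual entries we have $M_0\ge\frac32N$, with the following exceptions:
\begin{itemize}
\item $\Lambda^2\CC^n$ with $n=5,6,7$;
\item $S^k$ with $\{k,p\}=\{2,2\},\{2,3\},\{2,4\},\{2,5\}$;
\item the half-spin representations of $so(10)$;
\item the representation of $e_6$.
\end{itemize}
Their pairs $(N,M_0)$ are $(6,6)$, $(10,12)$, $(15,20)$, $(21,30)$, $(16,20)$ and $(27,36)$. For $N=21$ we still have $M_0\ge\frac32N-2$. The other five dimensions are excluded by hypothesis.

(iv) All dimensions in the table are composite. For the binomial coefficients, note that $\binom nk$ with $2\le k\le n-2$ exceeds $n$ but has no prime factor greater than $n$. The only entry with $N=4$ is $\CC^2\otimes\CC^2$, which is self-dual. QED

\medskip
The prime case of (iv) also follows from Gabber's classification of irreducible Lie algebras in prime dimension \cite[Chapter 1]{Katz2}.

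\begin{corollary}
Under the hypotheses of theorem \ref{thm:mirror}, a system whose spectrum is not symmetric about its mean is controllable, whatever the resonances between its transitions.
\end{corollary}

\begin{example}
Add arbitrary overtone couplings $d_{n,n+k}$, $k\ge2$, and permanent dipole moments to the truncated harmonic oscillator with $d_{n,n+1}=\sqrt n$ and $N\ge3$. Mirror symmetry would require $|d_{12}|=|d_{N-1,N}|$, which is false. So the system is always controllable. No choice of the added terms can cause a cancellation that destroys controllability.
\end{example}

\section{Limits of the mirror criterion}
\label{sec:limits}

The non-reversing hypothesis in theorem \ref{thm:chain} cannot be omitted. The simplest failure is the chain with $(E_n)=(0,1,0)$ and $a_n=0$, which has a dark state. The next example shows that a single reversal can destroy controllability even when the system is irreducible and not mirror symmetric.

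\begin{example}\label{ex:rev}
The six-level chain with $a_n=0$ and
\[
 (E_n)=(3,2,1,0,1,2),\qquad (d_n^2)=\left(10,\,18,\,\tfrac{36}{5},\,\tfrac{49}{5},\,8\right)
\]
has $\LL'\simeq su(2)\oplus su(3)$, acting on $\CC^2\otimes\CC^3$.
\end{example}

To see this, use the basis $\ket{ij}$ with $i\in\{0,1\}$ and $j\in\{0,1,2\}$. Let $H_0\ket{ij}=(i+j)\ket{ij}$ and $H_1=\sigma_x\otimes I+I\otimes B$, where the only non-zero entries of $B$ are $B_{01}=B_{10}=4$ and $B_{12}=B_{21}=3$. The vectors
\begin{align*}
 \phi_1&=\ket{12}, & \phi_2&=\ket{02}+3\ket{11}, & \phi_3&=\ket{01}+2\ket{10},\\
 \phi_4&=\ket{00}, & \phi_5&=2\ket{01}-\ket{10}, & \phi_6&=3\ket{02}-\ket{11}
\end{align*}
are orthogonal and have the stated energies. They satisfy
\begin{align*}
 H_1\phi_1&=\phi_2, & H_1\phi_2&=10\phi_1+6\phi_3, & H_1\phi_3&=3\phi_2+6\phi_4,\\
 H_1\phi_4&=\tfrac65\phi_3+\tfrac75\phi_5, & H_1\phi_5&=7\phi_4+2\phi_6, & H_1\phi_6&=4\phi_5 .
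\end{align*}
After normalization this is the stated chain. Thus $\LL'\subseteq su(2)\oplus su(3)$. By theorem \ref{thm:chain}, $\LL'$ projects onto each summand. The summands are simple and not isomorphic, so $\LL'$ is their full sum. This representation is irreducible and not self-dual.

The numerical conditions in theorem \ref{thm:mirror} are also needed.

\begin{theorem}\label{thm:sharp}
There are non-degenerate systems with connected $\Gamma$ that are neither mirror symmetric nor controllable in each of the following cases:
\begin{enumerate}
\item[(i)] $M=\frac32N-2$, for every even $N\ge6$;
\item[(ii)] $M<\frac32N-2$, for every $N\in\{6,10,15,16,27\}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:}
(i) Let $(B_0,B_1)$ be a chain with $N/2$ levels and positive spacings that do not form a palindrome. Put
\[
 H_0={\rm diag}(0,\Omega)\otimes I+I\otimes B_0,\qquad H_1=\sigma_x\otimes I+I\otimes B_1 .
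\]
For large $\Omega$ the spectrum of $H_0$ is non-degenerate and not symmetric about its mean. The graph is connected, with $N/2+2(N/2-1)=\frac32N-2$ edges. The system is not controllable by theorem \ref{thm:list}(c).

(ii) Take the representations $S^2\CC^3$, $S^3\CC^3$ and $S^4\CC^3$ of $sl(3)$, a half-spin representation of $so(10)$, and the $27$-dimensional representation of $e_6$. Let $H_1$ be the sum of the simple root vectors and their adjoints. The graphs are connected and have $6$, $12$, $20$, $20$ and $36$ edges, fewer than $\frac32N-2$ in each case. Let $H_0$ be a generic Hermitian element of the Cartan subalgebra. The weights are distinct and their set is not invariant under a change of sign. So the spectrum of $H_0$ is non-degenerate and not symmetric. The system is not controllable by theorem \ref{thm:list}(d). QED

\medskip
The example with $N=M=6$ shows that a single cycle in $\Gamma$ can invalidate the conclusion for trees.

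\section{Classification of seven-level ladders}
\label{sec:seven}

Seven is the only dimension in which all four cases of theorem \ref{thm:chain} occur. Table \ref{tab:seven} gives the full classification for the model of \cite{FSS}, with $\mu_n\ge0$ and $a_n=0$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$(\mu_n)$ & $(d_n^2)$ & $\LL'$ & Dimension & Controllable\\ \hline\hline
$(0,0,0,0,0,0)$ & any & $u(1)$ & 1 & No\\
$(x,x,x,x,x,x)$ & $(3s,5s,6s,6s,5s,3s)$ & $su(2)$ & 3 & No\\
$(x,y,x,x,y,x)$ & $(s,t,2s,2s,t,s)$ & $g_2$ & 14 & No\\
$(x,y,z,z,y,x)$ & $(s,t,u,u,t,s)$ & $so(7)$ & 21 & No\\ \hline
\multicolumn{2}{|c|}{all other values} & $su(7)$ & 48 & Yes\\ \hline
\end{tabular}
\caption{Seven-level ladders with non-zero dipole moments. The first row that matches applies.}
\label{tab:seven}
\end{table}

For example, equally spaced levels with $(d_n)=(1,d,\sqrt2,\sqrt2,d,1)$ generate $g_2$ for every $d>0$ except $d^2=5/3$. At that value the algebra collapses to $su(2)$, and we recover the spin-$3$ example of \cite{SPS}. By theorem \ref{thm:chain}, these two algebras are the only proper subalgebras of $so(N)$ or $sp(N/2)$ that a palindromic non-reversing chain can generate, for any $N$.

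\section{Conclusion}
\label{sec:conclusion}

We have replaced the sufficient criteria for controllability of dipole ladders by a necessary and sufficient one, and identified the dynamical Lie algebra for every choice of parameters. The result holds for all $N$. It allows degenerate levels, permanent dipole moments and any ordering of the energies without a reversal. For non-degenerate systems with an arbitrary interaction we listed all obstructions to controllability. We also found how many allowed transitions are needed before an obstruction other than mirror symmetry can appear in a connected system, with a bound that is sharp in even dimensions.

Chains with reversals, and degenerate systems with general transition graphs, are not classified here. Example \ref{ex:rev} shows that further algebras occur already for the former.

\end{document}
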